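# Transversely holomorphic Anosov flows of complex codimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the transversely holomorphic Anosov flows whose stable or unstable bundle has complex dimension one. The classification holds in every dimension, does not assume transitivity, and does not require finite covers. We also classify the uniformly quasiconformal Anosov flows with $\min(\dim E^s,\dim E^u)=2$, assuming neither transitivity nor an invariant volume.

## 1. Introduction

All flows are $C^\infty$ and act on closed connected manifolds. A flow is *transversely holomorphic* if its orbit foliation is defined by smooth local submersions to $\mathbb C^{n+1}$ that differ by biholomorphisms. If such a flow is Anosov, its strong bundles $E^s,E^u$ are complex vector bundles.

An Anosov flow $\varphi^t$ is *uniformly quasiconformal* if there is $K$ such that
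$$\|D\varphi^t|_{E_x}\|\,\|(D\varphi^t|_{E_x})^{-1}\|\le K\qquad\text{for all }x,t\text{ and for }E=E^s,E^u .$$

### Previous results

* Abouanass [A, Theorem C] treated *transitive* transversely holomorphic Anosov flows in *dimension five*. Such a flow is smoothly orbit equivalent to the suspension of a hyperbolic automorphism of a complex torus or, *up to finite covers*, to the geodesic flow of a closed hyperbolic 3-manifold. In higher dimensions, for transitive flows with $\dim_{\mathbb C}E^u=1$, he obtained a transverse projective structure for the weak stable foliation.
* Ghys [G] classified holomorphic Anosov diffeomorphisms of surfaces. He also classified the transitive ones of complex codimension one up to topological conjugacy. Zhang [Z2] recently proved that every holomorphic Anosov diffeomorphism of complex codimension one is biholomorphically conjugate to a torus automorphism. This covers the flows already known to have a global cross-section.
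* Fang [F1, F2] classified the transitive uniformly quasiconformal Anosov flows with $\dim E^s,\dim E^u\ge3$. When a bundle has dimension two, the results of those papers require an invariant volume. Transitive uniformly quasiconformal diffeomorphisms were classified by Kalinin–Sadovskaya [KS] and Zhang [Z1].

### New results

**Theorem A.** *Let $\varphi^t$ be a transversely holomorphic Anosov flow on $M$ such that $E^u$ or $E^s$ has complex dimension one. Then one of the following holds.*

1. *The flow has a global cross-section biholomorphic to a complex torus, and the return map is a hyperbolic automorphism. In particular the flow is $C^\infty$ orbit equivalent to the suspension of that automorphism.*
2. *$\dim M=5$, and the flow is $C^\infty$ orbit equivalent to the geodesic flow of a closed oriented hyperbolic 3-manifold.*

**Corollary.** *Every transversely holomorphic Anosov flow in dimension at most seven is of type 1 or 2. In particular it is transitive and preserves a smooth volume.*

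The corollary follows because in these dimensions $\dim_{\mathbb C}E^s+\dim_{\mathbb C}E^u\le3$. In dimension nine there are further examples, namely suspensions of holomorphic Anosov diffeomorphisms of fourfolds that are not tori [C, Example 1.5].

For $\dim M\geq7$, Theorem A proves the complex analogue of Verjovsky's conjecture that codimension-one Anosov flows are suspensions. The real conjecture fails in dimension four [FMP].

A transversely holomorphic Anosov flow in dimension five is uniformly quasiconformal. So the next theorem extends that of Abouanass in a second direction.

**Theorem B.** *Let $\varphi^t$ be a uniformly quasiconformal Anosov flow with $\min(\dim_{\mathbb R}E^s,\dim_{\mathbb R}E^u)=2$. Then $\varphi^t$ is transitive. A finite cover of it is $C^\infty$ orbit equivalent to the suspension of a hyperbolic toral automorphism or to the geodesic flow of a closed hyperbolic 3-manifold.*

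### Method and credit

We study an invariant connection $A$ that encodes Ghys's affine structures on unstable leaves [G], constructed for flows in [A]. The $L^2$ estimates in Proposition 1 and Lemma 3(c) are flow versions of estimates of Zhang [Z2]. In dimension at least seven they force $A$ to be flat.

In dimension five the estimate for $A$ gives only boundedness, and $A$ need not be flat. The main new step, in Section 5, shows that its curvature is then a holomorphic volume form transverse to the flow. This form produces an action of $\mathrm{SL}(2,\mathbb C)$. For Theorem B we apply the estimate in merely quasiconformal coordinates and localize it to wandering sets.

### Notation

Let $X$ generate the flow, and put $E^{ws}=E^s\oplus\mathbb RX$ and $E^{wu}=E^u\oplus\mathbb RX$. The strong leaves $W^s(x),W^u(x)$ are diffeomorphic to Euclidean spaces. Fix a continuous Riemannian metric for which $|X|=1$ and $\mathbb RX,E^s,E^u$ are orthogonal.

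Let $j_t(x)$ be the real Jacobian of $D\varphi^t|_{E^s_x}$, and let $m_t(x)$ be its smallest singular value. The letters $C,\kappa$ denote positive constants independent of $x$ and of $t\ge0$.

## 2. Both weak foliations are transversely holomorphic

In this section $\varphi^t$ is transversely holomorphic. We use flow boxes with coordinates $(\tau,\zeta)\in\mathbb R\times\mathbb C^{n+1}$, where $X=\partial_\tau$ and $\zeta$ is one of the defining submersions.

The bundle $\nu=TM/\mathbb RX$ has a smooth flow-invariant complex structure $J$, which we transfer to $E^s\oplus E^u\cong\nu$. Since $J$ is bounded and commutes with the flow, it preserves $E^s$ and $E^u$. We take the metric Hermitian on both.

Assume $\dim_{\mathbb C}E^u=1$. Put $\lambda=\|D\varphi^t|_{E^u_x}\|$, and let $\alpha_1\ge\dots\ge\alpha_n$ be the complex singular values of $D\varphi^t|_{E^s_x}$. Then
$$\lambda^{-1},\ \alpha_1\le Ce^{-\kappa t},\qquad \operatorname{Jac}\varphi^t(x)=\lambda^2\alpha_1^2\cdots\alpha_n^2. \tag{1}$$

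**Proposition 1.** *$M$ is covered by smooth flow boxes $(\tau,z,w)\in\mathbb R\times\mathbb C\times\mathbb C^n$ in which $(z,w)$ are holomorphic transverse coordinates, $E^{ws}=\ker dz$ and $E^{wu}=\ker dw$. The transverse coordinate changes are locally of the form $(g(z),h(w))$.*

*Proof.* Consider a complex Grassmann bundle of $\nu$. It is trivialized over each flow box. The changes of trivialization and the action of the flow have the form $y\mapsto R(\zeta,y)$ with $R$ holomorphic.

For a smooth section $\sigma$ with local expression $y$, define
$$\delta\sigma(X)=dy(X),\qquad \delta\sigma(v)=dy(v)+i\,dy(Jv)\quad(v\in E^s\oplus E^u).$$
We have $d\zeta(X)=0$ and $d\zeta(v)+i\,d\zeta(Jv)=0$. By the chain rule, $\delta\sigma$ is therefore a well-defined continuous 1-form with values in the vertical tangent spaces, and $\delta$ commutes with the action of the flow.

Suppose smooth sections $\sigma_k$ converge uniformly to $\sigma$ and $\|\delta\sigma_k\|_{L^2}\to0$. In a flow box, each real $\zeta$-coordinate field differs from a vector of $E^s\oplus E^u$ by a locally bounded multiple of $X$. Hence $\partial_\tau y_k$ and $\bar\partial_\zeta y_k$ tend to zero in $L^2_{\rm loc}$. By Weyl's lemma, $\sigma$ is independent of $\tau$ and holomorphic in $\zeta$. We apply this criterion twice.

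*The bundle $E^u$.* Choose a smooth complex line subbundle $\sigma_0\subset\nu$ complementary to $E^s$, and put $\sigma_t=\varphi^t_*\sigma_0$. The lines complementary to $E^s_x$ are the graphs of elements of $\operatorname{Hom}_{\mathbb C}(E^u_x,E^s_x)$. On this space $\varphi^t$ acts linearly, with norm at most $\alpha_1/\lambda$. So $\sigma_t\to E^u$ uniformly.

Since $\|D\varphi^{-t}(\varphi^tx)\|\le C/\alpha_n$, we have
$$|\delta\sigma_t|(\varphi^tx)\le C\frac{\alpha_1}{\lambda\alpha_n}.$$
Changing variables and using (1) gives
$$\|\delta\sigma_t\|_{L^2}^2\le C\int_M\alpha_1^2\prod_{i<n}\alpha_i^2\;d\mathrm{vol}\longrightarrow0 .$$

*The bundle $E^s$.* Choose a smooth complex hyperplane subbundle $\sigma_0$ complementary to $E^u$, and put $\sigma_t=\varphi^{-t}_*\sigma_0$. The action of $\varphi^{-t}$ on $\operatorname{Hom}_{\mathbb C}(E^s,E^u)$, from $\varphi^tx$ to $x$, has norm at most $\alpha_1/\lambda$. Also $\|D\varphi^t(x)\|\le C\lambda$. Thus $\sigma_t\to E^s$ and $|\delta\sigma_t|(x)\le C\alpha_1\to0$, both uniformly.

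So $E^s$ and $E^u$ define complementary holomorphic distributions in the variable $\zeta$. They are involutive because the weak bundles are tangent to foliations. The holomorphic Frobenius theorem gives $z$ and $w$. ∎

## 3. The invariant connection

Now let $\varphi^t$ be any Anosov flow with $\dim_{\mathbb R}E^u=2$. A *transverse complex atlas* consists of:

* $C^1$ foliation charts $(p,y)$ for the weak stable foliation, covering $M$, with connected plaques $\{y=\text{const}\}$ and with $y$ ranging over a plane disc;
* for each chart, a function $z=\chi(y)$, where $\chi$ is a quasiconformal homeomorphism onto a domain in $\mathbb C$.

We require that on overlaps $\hat z=g(z)$ locally, with $g$ biholomorphic. The atlas is *smooth* if the functions $z$ are smooth submersions. Proposition 1 provides a smooth atlas. Non-smooth ones are needed only in Section 6.

Fix such an atlas. The functions $z$ make each strong unstable leaf a Riemann surface. The flow moves points within weak stable leaves, so locally $\hat z\circ\varphi^t=G(z)$ with $G$ biholomorphic.

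Let $N$ be the complex line bundle with local frames $\partial_z$, related by $\partial_z=g'\partial_{\hat z}$. For a smooth atlas, $N=TM/E^{ws}$. The flow acts on $N$ through the derivatives $G'$. Fix a continuous Hermitian metric on $N$, and let $\ell_t(x)$ be the norm of $\varphi^t:N_x\to N_{\varphi^tx}$.

The local formula
$$d\mu=|\partial_z|^2\;d\mathrm{vol}_{\rm plaque}\;d\mathrm{area}(z)$$
defines a finite measure on $M$. The Jacobian of $\varphi^t$ with respect to $\mu$ is $\ell_t^2j_t$. Quasiconformal maps preserve null sets, so $\mu$ is absolutely continuous with respect to volume.

By compactness and transversality, we may fix $r,r'>0$ and finitely many compact subsets of charts with the following property. Each unstable disc $W^u_r(x)$ lies in one of these sets, and $z$ maps it injectively onto a set containing the disc of radius $r'$ about $z(x)$.

**Lemma 2.** $\ell_t^{-1}\le Ce^{-\kappa t}$.

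*Proof.* For large $t$, the map $\varphi^{-t}$ sends $W^u_r(x)$ into $W^u_r(\varphi^{-t}x)$. In the chosen coordinates it is a holomorphic function $G_t$. The diameter of its image tends to zero uniformly in $x$. By Cauchy's estimate, $G_t'(z(x))\to0$ uniformly. Hence $\ell_T\ge2$ for some $T$, and the cocycle identity gives the claim. ∎

A *connection* is a family of continuous complex functions $A$, one on each chart, such that
$$A=g''/g'+g'\hat A\qquad\text{when }\hat z=g(z). \tag{2}$$
The same formula, with $G$ in place of $g$, defines pullback by the flow. The difference of two connections, multiplied by $dz$, is a section of $N^*$.

Suppose $A$ has continuous derivatives along plaques. Since $g'$ and $g''$ are locally constant along plaques,
$$d^sA:=dA|_{E^{ws}}\otimes dz$$
is a well-defined section of $\operatorname{Hom}_{\mathbb R}(E^{ws},N^*)$, and $d^s$ commutes with the flow. A smooth partition of unity gives one such connection $A_0$. Put $A_t=(\varphi^{-t})^*A_0$.

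**Lemma 3.**

(a) *As $t\to+\infty$, $A_t$ converges uniformly to a flow-invariant connection $A$.*

(b) *$A$ is holomorphic on each strong unstable leaf. The local solutions of $u''/u'=A$ define an affine structure on the leaf, isomorphic to that of $\mathbb C$.*

(c) *For every Borel set $U$ and every $t\ge0$,*
$$\int_U|d^sA_t|^2\,d\mu\le C\int_{\varphi^{-t}U}\frac{j_t}{m_t^2}\,d\mu .$$

*Proof.* (a) For $0\le s\le1$ we have $A_{t+s}-A_t=(\varphi^{-t})^*(A_s-A_0)$. By Lemma 2 its norm is at most $Ce^{-\kappa t}$. So the limit exists, and it is invariant.

(b) On $W^u_r(x)$, invariance gives
$$A-G_t''/G_t'=G_t'\cdot\hat A\circ\varphi^{-t}.$$
The right side tends to zero uniformly. So $A$ is a uniform limit of holomorphic functions there. By (2), the solutions $u$ differ by affine maps, and the flow acts affinely between leaves.

Geodesics solve $\ddot z+A\dot z^2=0$. As $A$ is uniformly bounded on the chosen discs, there is $\varepsilon>0$ such that every geodesic with initial vector in $N$ of norm at most $\varepsilon$ exists on $[-1,1]$. Any vector becomes this short under some $\varphi^{-t}$. Hence every geodesic exists on $[-1,1]$, and by rescaling on $\mathbb R$. A complete simply connected affine curve is isomorphic to $\mathbb C$.

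(c) We have $d^sA_t=(\varphi^{-t})^*d^sA_0$ and $m_t\le C$. Therefore
$$|d^sA_t|(\varphi^tx)\le C\,\ell_t(x)^{-1}m_t(x)^{-1}.$$
Square this and change variables, using the Jacobian $\ell_t^2j_t$. ∎

Call $A$ *flat* if it is constant on plaques. We will use the following criterion:
$$\|d^sA_{t_k}\|_{L^1(\mu)}\to0\ \text{ for some }t_k\to\infty\quad\Longrightarrow\quad A\text{ is flat}. \tag{3}$$
Indeed, by Fubini's theorem a subsequence of the derivatives tends to zero in $L^1_{\rm loc}$ on almost every plaque. So $A$ is constant on almost every plaque, and by continuity on all of them.

## 4. The flat case

**Proposition 4.** *Suppose $A$ is flat.*

(a) *The flow is transitive.*

(b) *If the atlas is smooth, the flow has a smooth connected global cross-section.*

(c) *If the atlas comes from Proposition 1, alternative 1 of Theorem A holds.*

*Proof.* In each chart $A$ is a function of $z$ alone, and it is holomorphic by Lemma 3(b). Shrink the charts and replace $z$ by a solution of $u''/u'=A$. Then $A=0$, and all transitions $g$ and all maps $G$ are affine.

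**(a)** The affine coordinates continue to a developing map $D:\widetilde M\to\mathbb C$. By Lemma 3(b), $D$ maps each lifted strong unstable leaf homeomorphically onto $\mathbb C$. Let $\psi_c(x)$ be the point of the leaf of $x$ where $D$ equals $D(x)+c$.

This defines an action of $\mathbb C$. It is continuous near $\{0\}\times\widetilde M$ by the local product structure. It is continuous near any $(c,x)$, because $\psi_c=(\psi_{c/k})^k$ and the path $\{\psi_{sc}(x):0\le s\le1\}$ is compact.

Let $x(s)$ be a path from $x$ to $x'$. The path $\psi_{D(x)-D(x(s))}(x(s))$ joins $x$ to the strong unstable leaf of $x'$. Since $D$ is constant on it, it lies in one weak stable leaf. Thus every weak stable leaf meets every strong unstable leaf.

By the spectral decomposition, the nonwandering set is a finite disjoint union of transitive basic sets. One of them is an attractor, which is a union of unstable leaves. One is a repeller, which is a union of weak stable leaves. These two meet, so they coincide. This basic set is then open by the local product structure, so it equals $M$.

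**(b)** Start with a smooth Hermitian metric $|\cdot|_0$ on $N$, and put $|v|^2=\int_0^T|\varphi^tv|_0^2\,dt$. For large $T$, Lemma 2 gives
$$\rho(x):=\frac{d}{dt}\Big|_{t=0}\log|\varphi^tv|>0\qquad(0\ne v\in N_x). \tag{4}$$
This choice of metric does not use flatness.

Since the transitions are affine, the local forms $d\log|\partial_z|$ agree on overlaps (compare [P2]). They define a closed 1-form $\eta$ with $\eta(X)=\rho>0$. Approximate $\eta$ by a closed form with rational periods, and rescale so that the periods generate $\mathbb Z$. Integration gives a fibration $M\to\mathbb R/\mathbb Z$ with connected fibres transverse to $X$. Any fibre $\Sigma$ is a global cross-section.

**(c)** Now $\Sigma$ is a compact complex manifold, and the return map $f$ is a holomorphic Anosov diffeomorphism. The conclusion follows from [Z2, Theorem A]. We include a direct proof, which, like Zhang's, splits deck transformations into stable and unstable parts.

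*The fundamental group.* The coordinates $z$ give a holomorphic developing map $D:\widetilde\Sigma\to\mathbb C$. It is equivariant for an affine action of $\pi=\pi_1(\Sigma)$ on $\mathbb C$. The unstable leaves of $f$ are complete, by the argument of Lemma 3(b).

So the holomorphic vector field $Z$ tangent to these leaves with $dD(Z)=1$ generates a holomorphic action $\psi$ of $\mathbb C$ on $\widetilde\Sigma$, and $D\circ\psi_c=D+c$. Hence $\widetilde\Sigma\cong\mathbb C\times D^{-1}(0)$. The fibres of $D$ are therefore connected, so they are the lifted stable leaves. Each projects bijectively to a stable leaf, which is diffeomorphic to $\mathbb R^{2n}$. In particular $\widetilde\Sigma$ is contractible.

No nontrivial $\gamma\in\pi$ preserves a fibre of $D$, so its affine action on $\mathbb C$ has no fixed point. Thus $D\circ\gamma=D+c(\gamma)$ for an injective homomorphism $c:\pi\to\mathbb C$. It follows that $\pi\cong\mathbb Z^d$ for some $d$, and that $\psi$ descends to $\Sigma$.

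*A torus action.* The group $\operatorname{Aut}(\Sigma)$, with the topology of uniform convergence, is a Lie group acting smoothly [BM]. Let $H$ be the closure in it of the image of $\psi$. This is an abelian Lie group.

For $\gamma\in\pi$, put $T_\gamma=\psi_{-c(\gamma)}\circ\gamma$. This map lifts an element of $H$, commutes with $\pi$, and preserves each fibre of $D$. The stable distance from $x$ to $T_\gamma x$ is locally bounded and $\pi$-invariant, hence bounded.

Let $F$ be a lift of $f$, and put $\gamma_k=F^k\gamma F^{-k}$. Since $D\circ F$ is an affine function of $D$, we have $T_{\gamma_k}=F^kT_\gamma F^{-k}$. As $F$ contracts stable distances, $T_{\gamma_k}\to\mathrm{id}$ uniformly.

For large $k$, the map $T_{\gamma_k}$ therefore lifts $\exp Y$ for a small $Y\in\operatorname{Lie}H$. It equals the time-one map of the lifted field $\widetilde Y$, since both are lifts close to the identity. Hence $\gamma_k=\psi_{c(\gamma_k)}\circ T_{\gamma_k}$ is also the time-one map of the lift of an element of $\operatorname{Lie}H$.

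Apply this to a basis of $\pi$, with a common $k$. The conjugated elements again form a basis. We obtain an action of $\mathbb R^d/\mathbb Z^d$ on $\Sigma$ by biholomorphisms whose orbit map induces an isomorphism on $\pi_1$.

Both manifolds are closed and aspherical, so the orbit map is a homotopy equivalence. Thus $d=\dim_{\mathbb R}\Sigma$ and the orbit map is onto. The action is then transitive with finite stabilizer, so the orbit map is a covering, and hence a diffeomorphism.

The complex structure is translation invariant, so $\Sigma$ is a complex torus. The biholomorphism $f$ is affine with hyperbolic linear part. It has a fixed point, which we take as the origin. ∎

## 5. Proof of Theorem A

Both alternatives are preserved by time reversal, so assume $\dim_{\mathbb C}E^u=1$. Use the coordinates of Proposition 1. Then
$$j_t/m_t^2=\prod_{i<n}\alpha_i^2.$$
If $n\ge2$, this tends to zero uniformly. By Lemma 3(c) and (3), $A$ is flat, and Proposition 4(c) applies.

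It remains to treat the case where **$n=1$ and $A$ is not flat**. Now $j_t/m_t^2=1$, so $d^sA_t$ is bounded in $L^2$. Hence the distributional derivatives $\partial_wA$ and $\partial_{\bar w}A$ belong to $L^2_{\rm loc}$. Invariance makes $A$ independent of $\tau$, so these two derivatives do not both vanish identically.

Replacing $w$ by $\bar w$ in every chart gives another transversely holomorphic structure, with the same $A$. So we may assume that $a:=\partial_wA$ is nonzero in some chart.

Differentiating (2) gives $a=g'h'\hat a$. Therefore
$$\omega=a\,dz\wedge dw$$
is a nonzero $L^2$ section of $\mathcal K=\Lambda^2_{\mathbb C}\nu^*$. It is flow-invariant because $a$ is independent of $\tau$.

**Lemma 5.** *The function $a$ is holomorphic and nowhere zero, and $\partial_za=Aa$.*

*Proof.* Let $U_t=(\varphi^{-t})^*$ act on sections of $\mathcal K$. We have $|U_ts|(\varphi^tx)=|s|(x)/(\lambda\alpha_1)$. By (1), $U_t$ is unitary on $L^2(M,\mathrm{vol};\mathcal K)$, whether or not the flow preserves a volume.

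For a smooth section $s=u\,dz\wedge dw$, define
$$\nabla s=(du-uA\,dz)|_{E^{wu}}\otimes(dz\wedge dw).$$
Under a change of chart, $u=g'h'\hat u$, and $h'$ is locally constant along weak unstable plaques. So (2) shows that $\nabla s$ is well defined. Since $A$ is invariant, $\nabla$ commutes with the flow. Unitarity and the contraction of $E^u$ by $\varphi^{-t}$ give
$$\big\|(\nabla U_ts)|_{E^u}\big\|_{L^2}\le Ce^{-\kappa t}\|\nabla s\|_{L^2}.$$

Put $s^T=\frac1T\int_0^TU_ts\,dt$. The last estimate shows that $\|(\nabla s^T)|_{E^u}\|_{L^2}\to0$ as $T\to\infty$. Moreover $\nabla_X$ is the Lie derivative, so $\nabla_Xs^T=(s-U_Ts)/T$. Thus $\|\nabla s^T\|_{L^2}\to0$. Since $U_t\omega=\omega$, we also have
$$\|s^T-\omega\|_{L^2}\le\|s-\omega\|_{L^2}.$$

Choose first $s$ close to $\omega$, and then $T$ large. This gives smooth sections $s_k$ with $s_k\to\omega$ and $\nabla s_k\to0$ in $L^2$. The real $z$-coordinate fields are tangent to $E^{wu}$. Hence, as distributions,
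$$\partial_{\bar z}a=0,\qquad\partial_za=Aa.$$

Apply the same argument to the same section $\omega$ and the reversed flow. Its transverse complex atlas is given by $w$; let $B$ be its invariant connection. We obtain $\partial_{\bar w}a=0$ and $\partial_wa=Ba$.

By Weyl's lemma $a$ is holomorphic, and $da=a\,(A\,dz+B\,dw)$ with $A,B$ continuous. Uniqueness for linear differential equations along segments shows that the zero set of $\omega$ is open. It is also closed, and $\omega\ne0$, so it is empty. ∎

In particular $A=\partial_za/a$ is holomorphic.

Let $P$ be the complement of the zero section in $N$. It has coordinates $(\tau,z,w,\xi)$, representing the vector $\xi\partial_z$, with $\hat\xi=g'\xi$. The lifted flow is generated by $\partial_\tau$. By (2) and the rule $a=g'h'\hat a$, the smooth complex 1-forms
$$\theta^+=\frac{dz}{\xi},\qquad\theta^-=\xi a\,dw,\qquad\theta^0=\frac{d\xi}{\xi}+A\,dz$$
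are globally defined on $P$. The identities $\partial_za=Aa$ and $\partial_wA=a$ give
$$d\theta^+=-\theta^0\wedge\theta^+,\qquad d\theta^-=\theta^0\wedge\theta^-,\qquad d\theta^0=-\theta^+\wedge\theta^- .$$
Equivalently,
$$\Theta=\begin{pmatrix}\theta^0/2&\theta^+\\ \theta^-/2&-\theta^0/2\end{pmatrix}\qquad\text{satisfies}\qquad d\Theta+\Theta\wedge\Theta=0 .$$
Since $a$ never vanishes, $\Theta$ maps each tangent space of $P$ onto $\mathfrak{sl}(2,\mathbb C)$, with kernel $\mathbb R\partial_\tau$.

Choose a smooth Hermitian metric on $N$ satisfying (4), and let $V\subset P$ be its unit circle bundle. Then $V$ is compact, connected and transverse to $\partial_\tau$. So $\Theta$ identifies each tangent space of $V$ with $\mathfrak{sl}(2,\mathbb C)$.

By the Maurer–Cartan equation, $Y\mapsto(\Theta|_V)^{-1}(Y)$ is a homomorphism of real Lie algebras into the vector fields on $V$. As $V$ is compact, it integrates to a right action of the simply connected group $\mathrm{SL}(2,\mathbb C)$. This action is locally free with open orbits, so it is transitive.

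Put $Y_0=\operatorname{diag}(\frac12,-\frac12)$. On the generator of the rotations $\xi\mapsto e^{is}\xi$, the form $\Theta$ takes the value $iY_0$. So $-I=\exp(2\pi iY_0)$ acts trivially. Consequently
$$V=\Gamma\backslash\mathrm{PSL}(2,\mathbb C),\qquad M=\Gamma\backslash\mathrm{PSL}(2,\mathbb C)/S,\qquad S=\exp(i\mathbb RY_0),$$
where $\Gamma$ is discrete and cocompact.

The circle $S$ acts freely on $V$. Every element of finite order in $\mathrm{PSL}(2,\mathbb C)$ is conjugate into $S$. Hence $\Gamma$ is torsion-free, and $\Gamma\backslash\mathbb H^3$ is a closed oriented hyperbolic manifold.

In the upper half-space model, $S$ is the stabilizer of the downward unit vector at $(0,1)$. This identifies $M$ with $T^1(\Gamma\backslash\mathbb H^3)$. Right multiplication by $\exp(-tY_0)$ becomes the geodesic flow.

Finally, let $R$ generate the dilations $\xi\mapsto e^s\xi$, so that $\Theta(R)=Y_0$. By (4), the field $\rho^{-1}\partial_\tau-R$ is tangent to $V$. Its image under $\Theta$ is $-Y_0$, and it projects to $\rho^{-1}X$. So the geodesic flow is generated by $\rho^{-1}X$, a smooth positive multiple of $X$. This is alternative 2. ∎

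## 6. Proof of Theorem B

We use the following known results about smooth Anosov systems on closed connected manifolds.

* **(R1)** [HPS, H] If $\sup_x\|D\varphi^t|_{E^s_x}\|\,\|D\varphi^t|_{E^u_x}\|\,\|(D\varphi^t|_{E^u_x})^{-1}\|<1$ for some $t>0$, then $E^{ws}$ is $C^1$.
* **(R2)** [BR, §5] A basic set of positive volume is the whole manifold. Thus the nonwandering set of a nontransitive Anosov flow has volume zero.
* **(R3)** [P1]; see also [F2, Lemma 2.1]. A transitive Anosov flow is topologically mixing or has a smooth global cross-section.
* **(R4)** [S, Theorems 1.3 and 1.4] Suppose an Anosov flow is topologically mixing and uniformly quasiconformal, with $\dim E^u\ge2$. Then $E^{ws}$ is $C^\infty$. Moreover, the weak stable holonomies preserve a conformal structure on $E^u$ that is smooth along strong unstable leaves.
* **(R5)** [KS], [Z1, Corollary 1.4] A transitive uniformly quasiconformal Anosov diffeomorphism with $\dim E^s,\dim E^u\ge2$ is smoothly conjugate to an affine automorphism of a finite quotient of a torus.

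Reversing time if necessary, assume $\dim E^u=2\le q:=\dim E^s$. Passing to a finite cover, assume both bundles are oriented. Uniform quasiconformality gives
$$j_t/m_t^2\le K^2\,\|D\varphi^t|_{E^s}\|^{q-2}. \tag{5}$$

### Step 1. There is a transverse complex atlas

By (R1), the weak stable foliation is $C^1$. Take a finite regular, transversely oriented $C^1$ atlas whose charts are relatively compact in larger charts.

Up to homotopy in the leaf, a path in a weak stable leaf is a strong stable path $\beta$ followed by an orbit segment. It is therefore homotopic to an orbit segment, followed by $\varphi^t\circ\beta$, followed by another orbit segment. For large $t$ the middle path lies in one plaque.

The linear holonomy along an orbit segment is $D\varphi^s$ on $TM/E^{ws}\cong E^u$, which has distortion at most $K$. So all holonomy germs between the transverse discs have uniformly bounded distortion.

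We now use the construction of Sullivan and Tukia [Su, T]. At a point $y$ of a transverse disc, pull back the standard conformal structure by all holonomy germs at $y$. This gives a bounded subset of the hyperbolic plane of conformal structures at $y$. Take its circumcentre.

The result is a bounded, holonomy-invariant conformal structure. It is measurable because the germs come from countably many $C^1$ maps. By the measurable Riemann mapping theorem [AB], each disc has a quasiconformal coordinate $z=\chi(y)$ in which this structure is standard. The transitions between these coordinates are 1-quasiconformal and preserve orientation, so they are holomorphic.

### Step 2. The flow is transitive

Suppose it is not. Apply Section 3 to the atlas of Step 1. By (5) and Lemma 3(c), every Borel set $U$ satisfies
$$\int_U|d^sA_t|^2\,d\mu\le C\,\mu(\varphi^{-t}U). \tag{6}$$
In particular $d^sA_t$ is bounded in $L^2(\mu)$.

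Let $U$ be an open wandering set, so that $\varphi^tU\cap U=\emptyset$ for all large $|t|$. The sets $\varphi^{-k}U$, $k\in\mathbb N$, have bounded overlap, so $\sum_k\mu(\varphi^{-k}U)<\infty$. By (6), $d^sA_k\to0$ in $L^2(U,\mu)$.

By (R2) and the absolute continuity of $\mu$, the nonwandering set is $\mu$-null. Given $\varepsilon>0$, take an open neighbourhood $O$ of it with $\mu(O)<\varepsilon$. The compact set $M\setminus O$ is covered by finitely many open wandering sets. On $O$ we use the Cauchy–Schwarz inequality and the $L^2$ bound. This gives
$$\limsup_{k\to\infty}\|d^sA_k\|_{L^1(\mu)}\le C\sqrt\varepsilon .$$
As $\varepsilon$ is arbitrary, $A$ is flat by (3). Proposition 4(a) then shows that the flow is transitive, a contradiction.

### Step 3. Classification

Suppose first that the flow has a smooth global cross-section, which we may take connected. The return map is a transitive uniformly quasiconformal Anosov diffeomorphism. By (R5), a finite cover of the flow is smoothly orbit equivalent to the suspension of a hyperbolic toral automorphism.

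Suppose now that there is no such cross-section. By (R3) the flow is topologically mixing. By (R4), oriented isothermal coordinates on strong unstable discs, extended constantly along weak stable plaques, form a *smooth* transverse complex atlas $z$.

If $q\ge3$, the right side of (5) tends to zero uniformly. By Lemma 3(c) and (3), the connection of this atlas is flat. Proposition 4(b) then gives a cross-section, a contradiction.

Hence $q=2$. Applying (R4) to the reversed flow gives a smooth transverse complex atlas $w$ for the weak unstable foliation. The submersions $(z,w)$ make the flow transversely holomorphic, and Theorem A completes the proof. ∎

Applied to suspensions, Theorem B also removes the transitivity hypothesis from (R5) when one bundle has dimension two.
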